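\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Automorphisms of prime order of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14J29}
\keywords{Surfaces of general type, Wiman's bound, Fibrations of genus two}

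\begin{abstract}
For every prime $p$, we determine the least value of $K_S^2$ among the minimal complex surfaces of general type $S$ with an automorphism of order $p$. For $p>73$ it equals $(p-c)/5$, where $c$ is an explicit function of $p$ modulo $120$.

This gives the sharp two-dimensional form of Wiman's bound $p\leq 2g+1$: one has $p\leq 5K_S^2+31$ unless $(p,K_S^2)=(43,2)$ or $(73,8)$, and equality holds for infinitely many primes. For $p\geq 97$ we also find equations for all the surfaces with $p\geq 5K_S^2+24$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\geq2$. By a theorem of Wiman \cite{Wi}, an automorphism of $C$ of prime order $p$ satisfies $p\leq 2g+1$. The curves $y^2=x^p-1$ show that, for $p\geq5$, the least genus in which the prime $p$ occurs is $(p-1)/2$. Harvey \cite{Ha} solved this minimum genus problem for all cyclic groups.

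For a minimal surface of general type $S$, the role of the genus is played by $K_S^2$. For a prime $p$ we set
$$v(p):=\min\{K_S^2 \mid S \text{ is minimal of general type and } p \text{ divides } |\mathrm{Aut}(S)|\}.$$
Several results give linear estimates for the order of a group $G\subseteq\mathrm{Aut}(S)$:
\begin{itemize}
\item for arbitrary $G$, Xiao proved $|G|\leq 42^2K_S^2$ \cite{X95};
\item for abelian $G$ and $K_S^2\geq140$, he proved $|G|\leq 52K_S^2+32$ \cite{X90}, and J.-X.~Cai later lowered the leading coefficient to $36$;
\item for abelian groups acting on a fibration of genus $2$, Z.~Chen obtained the bound $12.5K_S^2+100$ \cite{ZC};
\item for groups of prime order, W.~Chen gave a bound in terms of the topology of the surface \cite{WC}.
\end{itemize}
These estimates do not determine $v(p)$, or even the best coefficient of $K_S^2$ in a bound for $p$. In this paper we compute $v(p)$ for every prime. Automorphisms of composite order are not treated.

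For a prime $p\geq7$, define $c(p)$ by
\begin{equation}\label{eq:c}
c(p)=\begin{cases}
31 & p\equiv1\pmod{10},\\
23 & p\equiv3\pmod{10},\\
27 & p\equiv7\pmod{10},\\
29 & p\equiv9\pmod{10},
\end{cases}
\quad\text{except that}\quad
c(p)=\begin{cases}
21 & p\equiv1,91\pmod{120},\\
22 & p\equiv47,77\pmod{120},\\
19 & p\equiv29,119\pmod{120}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
For every prime $p$ we have
$$v(p)=\begin{cases}
1 & \text{if } p\leq31 \text{ and } p\neq29,\\
2 & \text{if } p=43,\\
8 & \text{if } p=73,\\
(p-c(p))/5 & \text{otherwise.}
\end{cases}$$
\end{theorem}

Since $c(p)\leq31$, the analogue of Wiman's inequality follows at once.

\begin{corollary}
If a minimal surface of general type $S$ has an automorphism of prime order $p$, then
$$p\leq 5K_S^2+31,$$
unless $(p,K_S^2)=(43,2)$ or $(73,8)$. Both exceptions occur. Equality is attained for every prime $p\geq41$ with $p\equiv1\pmod{10}$ and $p\not\equiv1,91\pmod{120}$.
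\end{corollary}

The surfaces that come close to this bound can be written down.

\begin{theorem}[Corollary \ref{cor:structure}]\label{thm:structure}
Let $S$ be a minimal surface of general type with an automorphism of prime order $p\geq97$. If $p\geq5K_S^2+24$, then $S$ is birational to one of the four surfaces
$$y^2=t^{\eta}\bigl(x^5+t^p(x+1)^j\bigr),\qquad j\in\{1,6\},\quad \eta\in\{0,1\}.$$
\end{theorem}

Here is an outline of the proof. Let $\sigma$ be an automorphism of large prime order $p$. If $\sigma$ acted trivially on $H^*(S,\QQ)$, the Lefschetz formula would produce a bicanonical pencil with at most two singular fibres, which is impossible on a surface of general type. So $\sigma$ acts nontrivially in cohomology, and this forces $S$ to lie on or next to the Noether line (Section \ref{sec:bound}). Outside a few cases, Horikawa's classification then gives an invariant fibration of genus $2$. Its quotient by $\sigma$ is a family over $\CC^*$ with a single node. We show that the Hodge bundle of this family has the least possible degree, namely $1/10$, and that only four families have this property (Section \ref{sec:lower}). The congruences in \eqref{eq:c} come from the fibres over $0$ and $\infty$ of their pullbacks under $t\mapsto t^p$ (Section \ref{sec:trinomial}). Section \ref{sec:examples} contains the examples needed for the exceptional primes.

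\section{Notations and preliminaries}

All varieties are defined over $\CC$. We write $e(\cdot)$ for the topological Euler number, and $X^\sigma$ for the fixed locus of an automorphism $\sigma$ of $X$. When the surface $S$ is understood, we abbreviate $K_S$, $p_g(S)$, $q(S)$ and $\chi(\cO_S)$ to $K$, $p_g$, $q$ and $\chi$.

\subsection{Surfaces near the Noether line}

A minimal surface of general type satisfies
$$\chi\geq1,\qquad 2p_g-4\leq K^2\leq9\chi,\qquad h^0(2K)=K^2+\chi\geq2;$$
see \cite[Chapter VII]{BHPV}. If $q>0$, then $K^2\geq2p_g$ by \cite{De}. We put
$$\nu:=K^2-2p_g+4\geq0.$$
If $q=0$, Noether's formula gives
\begin{equation}\label{eq:invariants}
b_2(S)=5K^2+34-6\nu,\qquad 10(\chi+1)=5K^2+40-5\nu.
\end{equation}

\begin{theorem}[Horikawa \cite{Ho75,Ho1,Ho2}]\label{thm:horikawa}
Let $S$ be a minimal surface of general type with $q=0$.
\begin{enumerate}[(1)]
\item If $\nu=0$, then either $S$ is a double plane with $K^2\in\{2,8\}$, or a ruling of the canonical image induces a fibration $S\to\PP^1$ of genus $2$.
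\item If $\nu=1$ and $p_g\geq7$, then $S$ has a fibration $S\to\PP^1$ of genus $2$.
\item If $K^2=1$ and $p_g=2$, the canonical model is a hypersurface $z^2=F(x_0,x_1,y)$ of degree $10$ in $\PP(1,1,2,5)$, where $y^5$ occurs in $F$ and the curve $\{F=0\}\subset\PP(1,1,2)$ has only simple singularities. Conversely, every such hypersurface is the canonical model of a surface with these invariants.
\item If $K^2=5$ and $p_g=4$, then either the canonical map identifies the canonical model with a quintic in $\PP^3$, or it maps $S$ onto a quadric.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:invariant}
The fibrations in (1) and (2) are preserved by every automorphism of odd order. In (1), the canonical image has at most two rulings. In (2) we have $K^2\geq11$, and the fibration is unique: fibres $F,F'$ of two different ones would satisfy $2K^2\leq(F+F')^2K^2\leq16$ by the Hodge index theorem.
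\end{remark}

\subsection{Singular fibres}

Let $f\colon X\to T$ be a fibration of a smooth projective surface, with fibres $F_t$ of genus $h\geq2$. Put $e_t:=e(F_t)-(2-2h)$. Then $e_t\geq0$, with equality only for smooth fibres, and for every nonempty Zariski open $T^\circ\subseteq T$ we have
\begin{equation}\label{eq:euler}
e(f^{-1}(T^\circ))=e(T^\circ)(2-2h)+\sum_{t\in T^\circ}e_t;
\end{equation}
see \cite[III.11]{BHPV}. The following two facts are well known; for the first, compare \cite{Be}.

\begin{lemma}\label{lem:fibres}
\begin{enumerate}[(1)]
\item If $T=\PP^1$ and $f$ is smooth over $\CC^*$, then $X$ is not of general type.
\item If $f$ is relatively minimal and $e_t=1$, then $F_t$ is reduced and its only singularity is one node.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The universal cover $\CC$ of $\CC^*$ maps holomorphically to Teichm\"uller space, which is a bounded domain. So the family is isotrivial and becomes a product over a finite \'etale cover of $\CC^*$. Hence $X$ is uniruled.

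(2) Let $R=(F_t)_{\mathrm{red}}$, and let $\mu$ be the sum of its Milnor numbers. Then
$$e_t=K_X\cdot(F_t-R)+(-R^2)+\mu.$$
The first two terms are nonnegative, and their sum $2(h-p_a(R))$ is even. So they vanish and $\mu=1$. By Zariski's lemma $F_t$ is a multiple of $R$, and $K_X\cdot(F_t-R)=0$ gives $F_t=R$.
\end{proof}

\subsection{Fibrations of genus two}

Let $f\colon X\to\PP^1$ be a relatively minimal fibration of genus $2$, and put $\chi_f:=\deg f_*\omega_{X/\PP^1}=\chi(\cO_X)+1$. Choose a base change, of degree $N$, after which the relatively minimal model $f'$ is semistable. Let $N\lambda(f)$ be the degree of the Hodge bundle of $f'$. Let $N\delta_0(f)$ and $N\delta_1(f)$ be the numbers of nonseparating and separating nodes in the fibres of $f'$. The rational numbers $\lambda,\delta_0,\delta_1$ are independent of this choice, and a base change multiplies them by its degree. By \cite[Part III]{Mu},
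\begin{equation}\label{eq:mumford}
10\lambda(f)=\delta_0(f)+2\delta_1(f).
\end{equation}

\begin{lemma}\label{lem:hodge}
We have $\chi_f=\lambda(f)+\sum_t\chi_t$, where $\chi_t\geq0$, and $\chi_t=0$ if $F_t$ is semistable. If the monodromy at $t$ has an eigenvalue of order $5$ or $10$, then $\chi_t\in\frac15\ZZ$. Otherwise $\chi_t\in\frac1{12}\ZZ$. In particular $\lambda(f)\in\frac1{60}\ZZ$.
\end{lemma}

\begin{proof}
The sheaf $f_*\omega_{X/\PP^1}$ is the upper canonical extension of the Hodge bundle of the smooth part of $f$ \cite[Theorem 2.6]{Ko}. Comparing its pullback with the Hodge bundle of $f'$ gives the formula with $\chi_t=\alpha+\beta$, where $\alpha,\beta\in[0,1)$ and $e^{\pm2\pi i\alpha},e^{\pm2\pi i\beta}$ are the eigenvalues of the monodromy at $t$.

These roots of unity are the roots of a monic integral polynomial of degree $4$. So either their orders divide $12$, or they all have the same order $5$, $8$ or $10$. For order $8$ we get $\alpha+\beta\in\frac14\ZZ$, and for order $5$ or $10$ we get $\alpha+\beta\in\frac15\ZZ$.
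\end{proof}

\subsection{Double covers of ruled surfaces}

Let $\FF_n\to\PP^1$ be a Hirzebruch surface, with fibre $\Gamma$ and a section $\Sigma$ of square $-n$. A reduced curve $B\sim6\Sigma+k\Gamma$ is defined, locally over the base, by a binary sextic. Let $d_t$ be the order of vanishing at $t$ of its discriminant. The coefficients of the sextic have degrees $k-in$ for $0\leq i\leq6$, and the discriminant has degree $10$ and weight $30$. Therefore
\begin{equation}\label{eq:disc}
\sum_t d_t=10(k-3n).
\end{equation}
Adding the fibre over $t$ to $B$ increases $d_t$ by $10$.

If $k$ is even, the usual formulas for the double cover $X$ branched along $B$ \cite[V.22]{BHPV} become
\begin{equation}\label{eq:double}
K_X^2=\frac15\sum_td_t-8,\qquad \chi(\cO_X)=\frac1{10}\sum_td_t-1.
\end{equation}
Resolving the points over simple singularities of $B$ changes neither number and creates no $(-1)$-curve in a fibre. Double points, triple points whose tangent cone is not a triple line, and the point $x^5+t^3=0$ are simple.

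\section{A first bound for the order}\label{sec:bound}

Throughout this section, $S$ is a minimal surface of general type and $\sigma$ is an automorphism of prime order $p$.

\begin{theorem}\label{thm:first}
If $p>5K^2+21$, then $q=0$, the automorphism $\sigma$ acts nontrivially on $H^2(S,\QQ)$, and
$$p\leq b_2(S)=5K^2+34-6\nu.$$
\end{theorem}

The main point is to bound $p$ when $\sigma$ acts trivially in cohomology. Such automorphisms were studied through the canonical system by Peters \cite{Pe} and Cai \cite{Cai}, and Step 1 below follows their idea.

\begin{lemma}\label{lem:trivial}
Suppose that $\sigma$ acts trivially on $H^*(S,\QQ)$. Then $p\leq6K^2+3$. If $p_g\geq2$, then $p\leq2K^2+3$.
\end{lemma}

\begin{proof}
Let $C$ be a reduced curve contained in a member of $|mK|$. Then $K\cdot C\leq mK^2$, and $C^2\leq m^2K^2$ by the Hodge index theorem. Hence
\begin{equation}\label{eq:genus}
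p_a(C)\leq1+\tfrac12m(m+1)K^2.
\end{equation}

\noindent\textbf{Step 1.} \emph{If $\sigma$ has a multiple eigenvalue on $H^0(mK)$, then $p\leq m(m+1)K^2+3$.}

There is a pencil in $|mK|$ all of whose members are invariant. Take the member through a general point of $S$, and a component $C$ through that point. Then $C$ has geometric genus at least $2$ and is not fixed pointwise. The member has at most $mK^2$ components of positive canonical degree. So either $p\leq mK^2$, or $\sigma(C)=C$. In the second case we apply Wiman's bound and \eqref{eq:genus}.

Taking $m=1$ proves the second assertion of the lemma. For the first, suppose that $p>6K^2+3$. By Step 1, there are eigenvectors in $H^0(2K)$ with distinct eigenvalues. Let $D_0,D_\infty$ be the divisors of two of them.

The moving part $M$ of the pencil they span satisfies $M^2\leq4K^2<p$. At each stage of the resolution of this pencil, the base points therefore form an invariant set with fewer than $p$ elements, and so they are fixed. We obtain a blow-up $\tilde S$ of $S$ on whose cohomology $\sigma$ still acts trivially, and a morphism $\varphi\colon\tilde S\to\PP^1$ with $\varphi\circ\sigma=\zeta\varphi$ for some $\zeta\neq1$. The reduced curve $Z=\varphi^{-1}(\{0,\infty\})$ contains $\tilde S^\sigma$.

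\noindent\textbf{Step 2.} \emph{We have $e(Z\setminus\tilde S^\sigma)=0$.}

Each component of $Z$ is exceptional, or is the strict transform of a component $C$ of $D_0$ or $D_\infty$. All of them are invariant. This is clear for the exceptional curves. If $K\cdot C>0$ it follows by counting components as in Step 1. If $K\cdot C=0$ it follows from $\sigma(C)\cdot C=C^2=-2$.

By \eqref{eq:genus}, we have $p_a(C)\leq3K^2+1$. So $C$ and its strict transforms have fewer than $p$ singular points, each of multiplicity less than $p$. In particular the strict transform of $C$ meets each exceptional curve in fewer than $p$ points. Two components $C,C'$ of the same divisor $D_0$ or $D_\infty$ satisfy
$$C\cdot C'\leq p_a(C+C')+1\leq3K^2+2<p.$$
It follows that $\sigma$ fixes every singular point of $Z$ and preserves every branch there.

Thus $Z\setminus\tilde S^\sigma$ is the disjoint union of the sets $N\setminus N^\sigma$, where $N$ runs through the normalizations of the components that are not fixed pointwise. Since $p>2(3K^2+1)+1$, Wiman's bound shows that $N$ has genus at most $1$. Then $N\setminus N^\sigma$ is $\CC^*$, or an elliptic curve on which $\sigma$ acts by a translation. Both have Euler number $0$.

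\noindent\textbf{Step 3.} The Lefschetz formula gives $e(\tilde S^\sigma)=e(\tilde S)$. By Step 2, we get $e(\tilde S\setminus Z)=0$. Let $f\colon\tilde S\to T$ be the Stein factorization of $\varphi$, and let $T^\circ$ be the preimage of $\CC^*$. The fibres of $f$ have genus at least $2$, and $e(T^\circ)\leq0$. So all terms on the right of \eqref{eq:euler} are nonnegative, and they must vanish. Hence $T^\circ\cong\CC^*$ and $f$ is smooth over $T^\circ$. This contradicts Lemma \ref{lem:fibres}, (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
If $p_g\leq1$, then $K^2\leq9\chi\leq18$, and so $6K^2+3\leq5K^2+21$. Whatever the value of $p_g$, Lemma \ref{lem:trivial} therefore shows that $\sigma$ acts nontrivially on $H^1(S,\QQ)$ or on $H^2(S,\QQ)$.

The nontrivial irreducible rational representation of $\ZZ/p$ has dimension $p-1$. If it occurred in $H^1$, we would have $p-1\leq2q\leq2p_g\leq K^2$. So it occurs in $H^2$. As the class of $K$ is invariant, $p\leq b_2(S)$. If $q>0$, then
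$$b_2(S)=10-8q+12p_g-K^2\leq5K^2+2,$$
a contradiction. Hence $q=0$, and we conclude by \eqref{eq:invariants}.
\end{proof}

\section{Four series of fibrations of genus two}\label{sec:trinomial}

\begin{definition}
Let $p\geq29$ be a prime, $j\in\{1,6\}$ and $\eta\in\{0,1\}$. We denote by $S(p,j,\eta)$ the relatively minimal model, over the $t$-line, of
\begin{equation}\label{eq:surface}
y^2=t^\eta\bigl(x^5+t^p(x+1)^j\bigr).
\end{equation}
\end{definition}

If $\zeta$ is a primitive $p$-th root of unity, then $(t,x,y)\mapsto(\zeta^2t,x,\zeta^\eta y)$ induces an automorphism of order $p$ of $S(p,j,\eta)$.

\begin{proposition}\label{prop:K2}
The surface $S=S(p,j,\eta)$ has
$$K_S^2=\frac{p+\varepsilon_0+\varepsilon_\infty}{5}-8.$$
Here $\varepsilon_0$ is given by Table \ref{tab:zero}. The number $\varepsilon_\infty$ equals $5$ in the cases
$$\begin{array}{ll}
j=1,\ \eta=0,\ p\equiv5,7\pmod 8;\qquad & j=6,\ \eta=0,\ p\equiv5\pmod6;\\
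j=1,\ \eta=1,\ p\equiv1,3\pmod 8; & j=6,\ \eta=1,\ p\equiv1\pmod6,
\end{array}$$
and equals $15$ otherwise. If $K_S^2>0$, then $S$ is a minimal surface of general type.
\end{proposition}

\begin{table}[ht]
\begin{tabular}{c|c|r|l|r|r}
$p \bmod 10$ & $\eta$ & $b$ & branch curve & $d_0$ & $\varepsilon_0$\\ \hline
$1$ & $0$ & $1$ & $X^5+t$ & $4$ & $4$\\
$1$ & $1$ & $1$ & $t(X^5+t)$ & $14$ & $14$\\
$3$ & $0$ & $3$ & $X^5+t^3$ & $12$ & $12$\\
$3$ & $1$ & $-2$ & $Z(Z^5+t^2)$ & $12$ & $12$\\
$7$ & $0$ & $2$ & $t(X^5+t^2)$ & $18$ & $13$\\
$7$ & $1$ & $2$ & $X^5+t^2$ & $8$ & $8$\\
$9$ & $0$ & $-1$ & $tZ(Z^5+t)$ & $16$ & $16$\\
$9$ & $1$ & $-1$ & $Z(Z^5+t)$ & $6$ & $6$
\end{tabular}
\medskip
\caption{The fibre over $t=0$.}\label{tab:zero}
\end{table}

\begin{proof}
Equation \eqref{eq:surface} defines a double cover of $\CC^*\times\PP^1$. The function $x^5/(x+1)^j$ has exactly one critical point with value in $\CC^*$, namely $x=5/(j-5)$, and it is nondegenerate. So over $\CC^*$ the branch curve is smooth and $\sum d_t=p$. We extend the ruled surface over $0$ and $\infty$ by choosing a fibre coordinate at each of these points.

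\noindent\textbf{Step 1.} \emph{The fibre over $0$.}

Write $p=5r+b$ with $b$ as in the table, and set $x=t^rX=t^r/Z$. The right side of \eqref{eq:surface} becomes
$$t^{\eta+5r}\bigl(X^5+t^b(t^rX+1)^j\bigr)=t^{\eta+p}Z^{-6}\bigl(t^{-b}Z+Z^{6-j}(Z+t^r)^j\bigr).$$
Use the first expression if $b>0$ and the second if $b<0$, and remove the square factors. At the origin, the branch curve is then given by the weighted homogeneous polynomial in the table plus terms of higher weight. These terms affect neither the type of the singularity nor the orders of the differences of the roots. If $b>0$ there is one more branch, transversal to the fibre at $X=\infty$. This gives the values of $d_0$. All singularities are simple, except for $t(X^5+t^2)$.

In that case the canonical resolution \cite[III.7, V.22]{BHPV} consists of four blow-ups. The first three lie over the origin, at points of multiplicity $3,4,2$ of the successive branch curves. The last is at the node $t=0$, $X=\infty$. The point of multiplicity $4$ lowers $K^2$ by $2$ and $\chi$ by $1$.

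On the resulting surface, the fibre $\Gamma$ and the exceptional curves $E_1,\dots,E_4$ have squares $-4,-2,-2,-1,-1$. The curves $\Gamma$ and $E_1$ lie in the branch locus, and each of the others meets it transversally in two points. Their reduced preimages are therefore rational curves of squares $-2,-1,-4,-2,-2$. The $(-1)$-curve meets only the $(-4)$-curve, and only once. Contracting it makes the fibre relatively minimal. The net effect is to lower $K^2$ by $1$, which amounts to replacing $d_0=18$ by $\varepsilon_0=13$ in the first formula of \eqref{eq:double}.

\noindent\textbf{Step 2.} \emph{The fibre over $\infty$.}

Put $s=1/t$. Up to squares, the right side of \eqref{eq:surface} is $s^{\eta+1}(s^px^5+(x+1)^j)$. Again up to squares, it transforms as follows:
$$\begin{array}{llll}
j=1, & p=4r+1, & x=s^{-r}/Z: & s^{\eta+r+1}Z(Z^4+s+s^rZ^5),\\
j=1, & p=4r-1, & x=s^{-r}X: & s^{\eta+r}(X^5+sX+s^{r+1}),\\
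j=6, & p=6r+1, & x+1=s^rX: & s^{\eta+1}(X^6+s(s^rX-1)^5),\\
j=6, & p=6r-1, & x+1=s^r/Z: & s^{\eta}(s+Z(s^r-Z)^5).
\end{array}$$
In each line the horizontal part of the branch curve contributes $5$ to $d_\infty$. The fibre belongs to the branch curve exactly when the exponent of the initial power of $s$ is odd. All singularities are simple. So $d_\infty=\varepsilon_\infty$, and the formula for $K_S^2$ follows from \eqref{eq:double}.

\noindent\textbf{Step 3.} \emph{Minimality.}

We have $\sum d_t\geq p+9\geq38$, so $\chi(\cO_S)\geq2$ by \eqref{eq:double} and Step 1. If $K_S^2>0$, the surface $S$ is therefore of general type. Suppose that it is not minimal. Then it contains a horizontal $(-1)$-curve. The image $F'$ of a general fibre in the minimal model $S'$ thus satisfies $F'^2\geq1$ and $K_{S'}\cdot F'\leq1$. The Hodge index theorem gives $K_{S'}^2\leq1$, whence $K_S^2\leq0$, a contradiction.
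\end{proof}

\begin{corollary}\label{cor:upper}
For $p\geq29$, the least value of $K^2$ among the four surfaces $S(p,j,\eta)$ is $(p-c(p))/5$. If moreover $p\neq31$, then $v(p)\leq(p-c(p))/5$.
\end{corollary}

\begin{proof}
For $\eta=0$, some choice of $j$ gives $\varepsilon_\infty=5$ unless $p\equiv1,19\pmod{24}$. For $\eta=1$, some choice gives $\varepsilon_\infty=5$ unless $p\equiv5,23\pmod{24}$. So the minimum of $\varepsilon_0+\varepsilon_\infty$ is as follows:
$$\begin{array}{lll}
p\equiv1\pmod{10}: & 19\text{ if }p\equiv1,19\pmod{24}, & 9\text{ otherwise};\\
p\equiv3\pmod{10}: & 17; & \\
p\equiv7\pmod{10}: & 18\text{ if }p\equiv5,23\pmod{24}, & 13\text{ otherwise};\\
p\equiv9\pmod{10}: & 21\text{ if }p\equiv5,23\pmod{24}, & 11\text{ otherwise}.
\end{array}$$
In every case it equals $40-c(p)$. Finally, $p>c(p)$ for all primes $p\geq29$ other than $31$.
\end{proof}

\section{The lower bound for $K^2$}\label{sec:lower}

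\begin{theorem}\label{thm:lower}
Let $S$ be a minimal surface of general type with an automorphism of prime order $p\geq29$, where $p\neq31,43,73$. Then $K_S^2\geq(p-c(p))/5$.
\end{theorem}

\subsection{Families with one node}

\begin{lemma}\label{lem:onenode}
Let $g\colon Y\to\PP^1$ be a relatively minimal fibration of genus $2$ over the $\tau$-line. Suppose that $g$ has exactly one singular fibre over $\CC^*$, and that this fibre is reduced with one node as its only singularity. Then $\lambda(g)=1/10$ or $\lambda(g)\geq7/60$. In the first case, after a substitution $\tau\mapsto a\tau^{\pm1}$, the fibration is birational to
$$y^2=\tau^\eta\bigl(x^5+\tau(x+1)^j\bigr)$$
for some $j\in\{1,6\}$ and $\eta\in\{0,1\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mumford} we have $\lambda(g)\geq1/10$, so the first assertion follows from Lemma \ref{lem:hodge}. Suppose that $\lambda(g)=1/10$. Then \eqref{eq:mumford} shows that the node is nonseparating and that the stable reductions at $0$ and $\infty$ are smooth.

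Over $\CC^*$, the relative canonical map presents $Y$ as a double cover of a $\PP^1$-bundle. The branch curve $B$ is smooth and contains no fibre. Its projection to $\CC^*$ has degree $6$ and a single ramification point, which is simple. Let $\pi_0$ and $\pi_\infty$ be the monodromy permutations of its six sheets at $0$ and $\infty$. Their product is a transposition.

\noindent\textbf{Step 1.} \emph{The cycle types.}

At $0$ and at $\infty$, the monodromy is an automorphism of the smooth stable reduction. So each of $\pi_0,\pi_\infty$ is induced by a M\"obius transformation of finite order acting on six points. In particular, its nontrivial cycles all have the same length.

Since $1/10\notin\frac1{12}\ZZ$, Lemma \ref{lem:hodge} shows that one of the two automorphisms has order divisible by $5$. We may assume that $\pi_0$ has cycle type $(5,1)$. Then $\pi_\infty$ has type $(6)$, $(4,1,1)$ or $(3,2,1)$, and the last type is excluded by the previous paragraph.

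\noindent\textbf{Step 2.} \emph{Extension of the ruled surface.}

Let $s$ be a local parameter at $0$ or $\infty$, and let $m$ be the order of the corresponding permutation. Over a finite extension $\CC((u))$ of $\CC((s))$ there is a unique smooth model of $\PP^1$ in which the six branch points have distinct reductions. It is defined by a Galois-stable lattice in $\CC((u))^2$. Take an eigenbasis of this lattice. It gives a fibre coordinate $x$ over $\CC((s))$ such that $x/s^{b/m}$ is a coordinate on the smooth model, for some integer $b$ prime to $m$.

The branch points fixed by the permutation are rational over $\CC((s))$, and we can choose the basis so that they lie at $x=\infty$ or $x=0$. The other branch points have valuation $b/m$, and so do their pairwise differences. Substitutions $x\mapsto s^ix^{\pm1}$ now give the following normal forms:
\begin{itemize}
\item type $(5,1)$: one point is $\infty$, and five have valuation $b/5$ with $1\leq b\leq4$; then $d_0=4b$;
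\item type $(4,1,1)$: two points are $0$ and $\infty$, and four have valuation $1/4$; then $d_\infty=5$;
\item type $(6)$: all six points have valuation $1/6$; then $d_\infty=5$.
\end{itemize}
These coordinates extend the $\PP^1$-bundle to a surface $\FF_n$. Let $\bar B\sim6\Sigma+k\Gamma$ be the closure of $B$. By \eqref{eq:disc},
$$4b+1+5=10(k-3n).$$
Hence $b=1$ and $k=3n+1$. If $n\geq1$, then $\bar B\cdot\Sigma=1-3n$ and $(\bar B-\Sigma)\cdot\Sigma=1-2n$ are both negative, so $\bar B\geq2\Sigma$. As $\bar B$ is reduced, we conclude that $n=0$ and $k=1$.

\noindent\textbf{Step 3.} \emph{The equation.}

We have shown that $\bar B=\{f_0+\tau f_\infty=0\}\subset\PP^1\times\PP^1$ for binary sextics $f_0,f_\infty$ in variables $x,w$. By Step 2 we may take $f_0=x^5w$. The five sheets through $x=\tau=0$ are permuted cyclically, so $x$ does not divide $f_\infty$.

If $\pi_\infty$ has type $(6)$, then $f_\infty=\ell^6$ for a linear form $\ell$. The curve $\bar B$ is irreducible, so $\ell$ is not proportional to $w$ either. After rescaling $x$ and $\tau$, we get $f_\infty=(x+w)^6$.

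If $\pi_\infty$ has type $(4,1,1)$, then $f_\infty=\ell^5\ell'$ with $\ell,\ell'$ independent, and $\bar B$ has two branches at $\ell=0$, $\tau=\infty$. A curve $f_0+\tau f_\infty=0$ can be singular only at a common zero of $f_0$ and $f_\infty$. So $\ell$ is proportional to $w$, and after rescaling $f_\infty=w^5(x+w)$.

Finally, the branch locus of the double cover consists of $\bar B$ and possibly the fibres over $0$ and $\infty$. This accounts for the factor $\tau^\eta$.
\end{proof}

\subsection{The quotient fibration}

\begin{proposition}\label{prop:quotient}
Let $S$ be a minimal surface of general type with an automorphism $\sigma$ of prime order $p\geq5K^2+24$. Suppose that $\sigma$ preserves a fibration $f\colon S\to\PP^1$ of genus $2$. Then either $S$ is isomorphic to some $S(p,j,\eta)$, or
\begin{equation}\label{eq:alternative}
\chi_f=p\lambda+\chi_0+\chi_\infty
\end{equation}
with $\lambda\in\frac1{60}\ZZ$, $\lambda\geq\frac7{60}$, and nonnegative $\chi_0,\chi_\infty\in\frac15\ZZ\cup\frac1{12}\ZZ$. In the second case
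\begin{equation}\label{eq:window}
\tfrac76\,p\leq10\chi_f\leq5K^2+40.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:first} we have $q=0$. Since $p\geq29$, Wiman's bound shows that $\sigma$ acts nontrivially on the base. Choose the coordinate $t$ so that it acts by a rotation. By \eqref{eq:euler} and \eqref{eq:invariants},
$$\sum_te_t=e(S)+4\leq5K^2+40\leq p+16<2p.$$
By Lemma \ref{lem:fibres}, (1), there is a singular fibre over $\CC^*$. So the singular fibres over $\CC^*$ form a single orbit, and each has $e_t=1$. By Lemma \ref{lem:fibres}, (2), each is reduced with one node.

The action is free over $\CC^*$. Hence the relatively minimal model $g$ of $S/\langle\sigma\rangle$, over the line with coordinate $\tau=t^p$, satisfies the hypotheses of Lemma \ref{lem:onenode}. The fibration $f$ is birational to the pullback of $g$, so $\lambda(f)=p\lambda(g)$.

If $\lambda(g)=1/10$, then $f$ is birational to \eqref{eq:surface}, because $t^{p\eta}$ and $t^\eta$ differ by a square. Uniqueness of relatively minimal models gives $S\cong S(p,j,\eta)$. Otherwise Lemma \ref{lem:hodge} gives \eqref{eq:alternative} with $\lambda=\lambda(g)$, and \eqref{eq:window} follows from \eqref{eq:invariants}.
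\end{proof}

\begin{corollary}\label{cor:structure}
Let $S$ be a minimal surface of general type with an automorphism of prime order $p\geq\max\{97,\,5K^2+24\}$. Then $S\cong S(p,j,\eta)$ for some $j$ and $\eta$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:first} gives $q=0$, $\nu\leq1$ and $K^2\geq13$. By Theorem \ref{thm:horikawa} and Remark \ref{rem:invariant}, there is an invariant fibration of genus $2$. Inequality \eqref{eq:window} would imply $7p/6\leq p+16$, that is, $p\leq96$. So the first alternative of Proposition \ref{prop:quotient} holds.
\end{proof}

\subsection{Two small cases}

\begin{lemma}\label{lem:small}
A minimal surface of general type with $K^2=1$ has no automorphism of order $29$, and one with $K^2=5$ has no automorphism of order $53$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is such an automorphism. In both cases Theorem \ref{thm:first} gives $q=0$ and $\nu=1$.

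Let $K^2=1$, so that $p_g=2$. In Theorem \ref{thm:horikawa}, (3), we can take $x_0,x_1,y$ to be eigenvectors of $\sigma$, and $F$ is then an eigenvector too. Let $w,w'\in\ZZ/29$ be the weights of $x_1/x_0$ and $y/x_0^2$. They are not both zero, since $\sigma$ has odd order.

The curve $F=0$ has multiplicity at most $3$ at $(1:0:0)$ and at $(0:1:0)$. So, besides $y^5$, the form $F$ contains monomials
$$x_0^{2m-a}x_1^{a}y^{5-m}\quad\text{and}\quad x_0^{b}x_1^{2n-b}y^{5-n},$$
where $2\leq m,n\leq5$, $0\leq a\leq m-2$ and $0\leq b\leq n-2$. Comparing weights, we find $aw=mw'$ and $(2n-b)w=nw'$. Hence $29$ divides $N=2mn-mb-na$. As $0<N\leq50$, we have $N=29$.

If $m=n$, then $m$ divides $N$, which is impossible. If $\{m,n\}=\{4,5\}$, then $11$ would be a nonnegative integral combination of $4$ and $5$. If $\{m,n\}=\{3,5\}$, then $1$ would be such a combination of $3$ and $5$. In all other cases $N\leq24$. This is a contradiction.

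Let $K^2=5$, so that $p_g=4$ and $b_2=53$. Since $\sigma$ acts nontrivially on $H^2(S,\QQ)$, the invariant part of this space is spanned by $K$. We apply Theorem \ref{thm:horikawa}, (4).

Suppose that the canonical image is a quadric. Let $M$ be the moving part of the pullback of a ruling. Its class is invariant, and $K$ is primitive because $K^2=5$. So $M$ is numerically an integral multiple of $K$. But a hyperplane section of the quadric is a sum of two moving lines, so $0<K\cdot M<K^2$, a contradiction.

Suppose that the canonical model is a quintic. The sum of all $(-2)$-curves is invariant and orthogonal to $K$, so there are none, and $S$ is a smooth quintic. We now argue as in \cite{GL}. Diagonalize $\sigma$ with weights $w_0,\dots,w_3\in\ZZ/53$, normalized so that the equation is invariant. By smoothness, for each $i$ the equation contains a monomial $x_i^4x_{i'}$, and then $w_{i'}=-4w_i$. Starting from a nonzero weight and iterating, we get $(-4)^l\equiv1\pmod{53}$ for some $1\leq l\leq4$. But $53$ divides none of $5,15,65,255$.
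\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $c=c(p)$, and suppose that $K^2<(p-c)/5$. Since $p\equiv c\pmod5$ and $c\geq19$, we have
\begin{equation}\label{eq:contrary}
p\geq5K^2+c+5\geq5K^2+24.
\end{equation}
By Theorem \ref{thm:first}, we have $q=0$, $\nu\leq1$ and $p\leq5K^2+34-6\nu$. Also $p\neq29$, for otherwise $K^2=1$, contrary to Lemma \ref{lem:small}.

Suppose first that $K^2\in\{1,2,3,5,7,8,9\}$. As $p\neq29,31,43,73$, the inequalities $5K^2+24\leq p\leq5K^2+34-6\nu$ leave only the pairs
$$(K^2,p)=(2,37),\ (2,41),\ (3,41),\ (5,53),\ (7,59),\ (7,61),\ (8,67),\ (8,71),\ (9,71).$$
The pair $(5,53)$ is excluded by Lemma \ref{lem:small}. For $p=37,41,59,61,67,71$, the number $(p-c)/5$ equals $2,2,6,6,8,8$ respectively. So the other pairs do not satisfy $K^2<(p-c)/5$.

For all other values of $K^2$, Theorem \ref{thm:horikawa} and Remark \ref{rem:invariant} provide an invariant fibration $f$ of genus $2$. By Corollary \ref{cor:upper}, the surface $S$ is not one of the $S(p,j,\eta)$. Proposition \ref{prop:quotient} and \eqref{eq:contrary} therefore give
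$$\tfrac76\,p\leq10\chi_f\leq p+35-c.$$
In particular $p\leq6(35-c)$. By \eqref{eq:c}, this leaves only $p=37,47,53$.

For $p=37$ we get $43<10\chi_f\leq45$, and for $p=53$ we get $61<10\chi_f\leq65$. Both are impossible, since $\chi_f$ is an integer. For $p=47$ we get $\chi_f=6$. Then \eqref{eq:alternative} forces $\lambda=7/60$ and $\chi_0+\chi_\infty=31/60$. But $31$ is not a nonnegative integral combination of $12$ and $5$. This contradiction completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Corollary \ref{cor:upper} and Theorem \ref{thm:lower} prove Theorem \ref{thm:main} for all $p\geq29$ other than $31$, $43$ and $73$. The following examples settle the remaining primes.

\begin{example}[$p=43$ and $p=73$]
The Klein curve $x^{d-1}y+y^{d-1}z+z^{d-1}x=0$ is smooth, and is preserved by a diagonal automorphism of $\PP^2$ of order $d^2-3d+3$. For even $d\geq8$, the double plane branched along it is minimal of general type with $K^2=2(d/2-3)^2$, and the automorphism lifts. Taking $d=8$ and $d=10$, we obtain $(p,K^2)=(43,2)$ and $(73,8)$.

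On the other hand, Theorem \ref{thm:first} implies $p\leq5K^2+34$ for every automorphism of prime order. Hence $v(43)=2$ and $v(73)=8$.
\end{example}

\begin{example}[$K^2=1$]
Consider the forms $F(x_0,x_1,y)$ of degree $10$ on $\PP(1,1,2)$ in the following table.
$$\begin{array}{c|l|l|c}
p & F(1,t,y) & F(s,1,y) & N\\ \hline
3,\ 5 & y^5+t+t^{10} & y^5+s^9+1 & 45\\
7 & y^5+t+t^8 & y^5+s^9+s^2 & 35\\
11 & y^5+t^2+t^6y & y^5+s^8+s^2y & 22\\
13 & y^5+t+t^6y & y^5+s^9+s^2y & 26\\
17 & y^5+ty+t^5y^2 & y^5+s^7y+sy^2 & 17\\
19 & y^5+t^2+t^5y^2 & y^5+s^8+sy^2 & 19\\
23 & y^5+t^3+t^7y & y^5+s^7+sy & 23\\
31 & y^5+t+t^7y & y^5+s^9+sy & 31
\end{array}$$
Here $N$ is the index in $\ZZ^2$ of the lattice spanned by the differences of the three exponent vectors of $F(1,t,y)$. Equivalently, $N$ is the order of the subgroup of the torus of $\PP(1,1,2)$ that preserves the curve $F=0$.

The exponent vectors are affinely independent, so the curve is smooth in the torus. Inspection of the boundary shows that it is reduced, and singular at most at the origins of the two charts. Each singularity there is a double point, a triple point whose tangent cone is not a triple line, or of type $y^5+t^3$. So all singularities are simple.

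By Theorem \ref{thm:horikawa}, (3), the hypersurface $z^2=F$ is the canonical model of a surface with $K^2=1$. The diagonal symmetries lift to it, so it has an automorphism of order $p$. The covering involution has order $2$. Hence $v(p)=1$ for all $p\leq31$ other than $29$, and the proof of Theorem \ref{thm:main} is complete.
\end{example}

\begin{question}
For a composite number $n$, what is the least value of $K_S^2$ among the minimal surfaces of general type with an automorphism of order $n$?
\end{question}

\end{document}
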